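\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}[1]{\mathbf 1_{[#1]}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}

\title{A single loop governs the large-order behaviour of the $1/d$ expansions for percolation and self-avoiding walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

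\begin{document}
\maketitle

\begin{abstract}
The critical points of bond percolation and of self-avoiding walk, on the hypercube $Q_d$ and on the lattice $\Z^d$, have asymptotic expansions $\sum_n a_n\Omega^{-n}$ in the inverse degree. We determine the behaviour of $a_n$ as $n\to\infty$ in all four cases. For hypercube percolation, $a_n\sim n!\log n/(8(\log 2)^{n+1})$.

It follows that the two hypercube series are not Borel summable; for self-avoiding walk this disproves a conjecture of Slade. On $\Z^d$, the Borel transforms have the same radius of convergence as that of the spherical model, and the coefficients take each sign with positive lower density. We also confirm the prediction of van der Hofstad and Slade that the two percolation series differ at fourth order.

The proof expands the susceptibility around non-backtracking walk and shows that one diagram, with a single loop, dominates the sum of all the others. Borel summability on $\Z^d$ is left open.
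\end{abstract}

\section{Introduction}

The critical probability for bond percolation on the hypercube $Q_d$, and on the lattice $\Z^d$, has an asymptotic expansion in the inverse of the degree. So does the critical point of self-avoiding walk. The known coefficients come from enumerations whose cost rises steeply with the order. Our main theorem gives the $n$th coefficient by a closed formula, up to an error of smaller order.

Our starting point is the work of Eslava, Penington and Skerman \cite{EPS}, who explained the third percolation coefficient by correcting a branching process for the 4-cycles of the graph. We correct the tree for all cycles at once. At high orders it is again the configurations with a single cycle that matter, although the cycle is now long. Earlier work and the heuristic picture are discussed in Section~\ref{sec:heur}.

\subsection{Definition of the expansions}

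Let $\G=\A^d$, where either $\A=\Z/2$ and $\omega=1$ (the hypercube), or $\A=\Z$ and $\omega=2$. The degree is $\Omega=\omega d$. The susceptibility $\chi(p)$ is the expected size of the cluster of the origin for percolation, and the length generating function for self-avoiding walk. We set
\[
\kappa=2\ \text{ for percolation},\qquad \kappa=1\ \text{ for self-avoiding walk}.
\]
On $\Z^d$, $p_c$ is the point where $\chi$ diverges. On $Q_d$ it is defined by $\chi(p_c)=\lambda_02^{d/(\kappa+1)}$, with $\lambda_0>0$ small and fixed. In each case there are rational numbers $a_1=1,a_2,\dots$, independent of $\lambda_0$, such that for every $M$,
\begin{equation}\label{eq:exp}
p_c=\sum_{n=1}^{M}a_n\Omega^{-n}+O(\Omega^{-M-1});
\end{equation}
see \cite{HS05} for percolation and \cite{HS95,Sl} for self-avoiding walk. The series is \emph{Borel summable} if its Borel transform $\sum_n a_nt^n/n!$ converges near $0$, continues analytically along $[0,\infty)$, and has a convergent Laplace transform for large $\Omega$.

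Let $P_y(x)$ be the probability that the rate-one simple random walk on $\A$, started at $0$, is at $x$ at time $y$. Put $g(y)=-\log P_y(0)$, so that
\[
g(y)=y-\log\cosh y\quad(\A=\Z/2),\qquad g(y)=y-\log I_0(y)\quad(\A=\Z),
\]
where $I_x$ is the modified Bessel function. Let $Y(t)=t+\cdots$ be the power series inverse to $g$, and let $R$ be its radius of convergence. For the hypercube, $Y(t)=-\frac12\log(2e^{-t}-1)$ and $R=\log2$.

\subsection{Main result}

\begin{thm}\label{thm:main}
For bond percolation and for self-avoiding walk, on $Q_d$ and on $\Z^d$, as $n\to\infty$,
\[
a_n=\frac{\omega^{n-1}}{\kappa^2}\,(n+\kappa-1)!\;[t^{n+\kappa-1}]\,Y(t)^\kappa
+O\big(n!\,(\omega/R)^n\,n^{\kappa-23/8}\big).
\]
\end{thm}

The next two corollaries evaluate the first term, and show that the two graphs behave quite differently.

\begin{cor}\label{cor:cube}
On the hypercube,
\[
a_n\sim\frac{n!\,\log n}{8(\log2)^{n+1}}\ \text{ for percolation},\qquad
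a_n\sim\frac{(n-1)!}{2(\log2)^{n}}\ \text{ for self-avoiding walk}.
\]
Both Borel transforms tend to infinity as $t\uparrow\log2$, so neither series is Borel summable.
\end{cor}

\begin{cor}\label{cor:lattice}
On $\Z^d$ we have $2/3<R<5/3$. The function $Y$ has finitely many singularities $t_j$ on the circle $|t|=R$, none of them real. For each model there are constants $A_j\ne0$ such that
\[
a_n=n!\,n^{\kappa-5/2}\,(2/R)^n\Big(\sum_jA_j(R/t_j)^n+O(n^{-3/8})\Big).
\]
In particular $\limsup(|a_n|/n!)^{1/n}=2/R$, and both $\{n:a_n>0\}$ and $\{n:a_n<0\}$ have positive lower density.
\end{cor}

Thus the expansions for $Q_d$ and $\Z^d$ differ at infinitely many orders. The same method locates the first difference.

\begin{prop}\label{prop:a4}
For percolation, $a_4(Q_d)=a_4(\Z^d)+\frac52$.
\end{prop}

\subsection{Outline}

Section~\ref{sec:heur} gives the background. In Section~\ref{sec:outline} we state four propositions and deduce Theorem~\ref{thm:main} and its corollaries from them. Sections~\ref{sec:patterns}--\ref{sec:final} prove these propositions and Proposition~\ref{prop:a4}. Two elementary estimates are in the Appendix.

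\section{Heuristic link to a single random walk loop}\label{sec:heur}

Expansions in $1/d$ go back to Fisher and Gaunt \cite{FG} and, for bond percolation, to Gaunt and Ruskin \cite{GR}. The percolation coefficients $1,1,\frac72$ were proved in \cite{HS95,HS06}, and further terms on $\Z^d$ were computed without error bounds in \cite{GR,MM}. Van der Hofstad and Slade \cite{HS06} predicted that $a_4$ depends on the graph, while the survey \cite{HN} expected the common value $16$. For self-avoiding walk on $\Z^d$, thirteen coefficients are known \cite{CLS}; the first eleven are positive and the last two are negative.

The result closest to ours is due to Graham \cite{Gr}, who proved $|a_n|\le C^nn!$, with matching remainder bounds, for self-avoiding walk on $\Z^d$. Divergence of the series was conjectured in \cite{HS05,Sl}, and is a weak consequence of the corollaries. Slade \cite{Sl} also conjectured that the self-avoiding walk series are Borel summable, both on $\Z^d$ and on the hypercube. For the exactly solvable spherical model, Gerber and Fisher \cite{GF} found a divergent expansion whose Borel transform is, up to normalisation, the function $Y$ (see \cite[Section 2]{Gr}). Theorem~\ref{thm:main} shows that this function also controls the two interacting models.

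\subsection{The one-loop correction}

On the $\Omega$-regular tree the critical point is $1/(\Omega-1)$. On $\G$, the simplest correction comes from a single cycle. For self-avoiding walk it is a loop, which is subtracted with weight $1$. For percolation it is an unordered pair of paths with the same ends, which is subtracted with weight $\frac12$. A walk that runs for time $y$ in each coordinate is closed with probability $e^{-dg(y)}$. This suggests a contribution to $\Omega p_c$ of
\[
\frac{d^\kappa}{\kappa}\int y^{\kappa-1}e^{-dg(y)}\,dy=\frac{d^\kappa}{\kappa^2}\int (Y^\kappa)'(t)\,e^{-dt}\,dt,
\]
whose expansion in $1/d$ is the main term of Theorem~\ref{thm:main}. On the hypercube $g(y)\to\log 2$ as $y\to\infty$, because the walk equilibrates on $2^d$ vertices. The obstruction to Borel summability is therefore an effect of the finite volume.

The difficulty is that factorially many diagrams with several loops contribute to $a_n$, and their sum must be bounded with the exact exponential rate. Expansions around non-backtracking walk appear in the $M$-layer method in physics \cite{M1,M2} and in the lace expansion of \cite{FH}. The feature of ours that makes it summable is that short-range avoidance is kept exact, and only long paths are made free.

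\subsection{Open questions}

We do not prove Borel summability on $\Z^d$. Numerically, the $t_j$ in Corollary~\ref{cor:lattice} form a single pair, near $1.52\pm0.55i$, which would make the signs of $a_n$ come in runs of about nine. We neither prove nor use this. It would also be interesting to treat site percolation and the Ising model.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

Throughout, $C$ and $c$ are positive constants whose values may change from line to line. Put
\[
s=1/d,\qquad z=\Omega p,\qquad \beta=(\Omega-1)p,\qquad z_c=\sum_{n\ge0}a_{n+1}\omega^{-n}s^n .
\]
The coefficient of $z^n$ in $\chi$ is a polynomial in $s$, so $\chi$ and $1/\chi$ are formal series in $z$ and $s$. Let $\cR=\mathbb Q[z][[s]]$; in an element of $\cR$ we may substitute $z=z_c$.

\begin{prop}\label{prop:root}
The series $1/\chi$ belongs to $\cR$ and vanishes at $z=z_c$.
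\end{prop}

In Section~\ref{sec:pieces} we define a series $K$, a sum over configurations that cannot be split by cutting a long path.

\begin{prop}\label{prop:renewal}
We have $K\in s^2\cR$, and $z=z_c$ solves
\begin{equation}\label{eq:crit}
1-\beta=\beta^7K/z .
\end{equation}
\end{prop}

It is convenient to replace $z$ by the variable $\eps$ defined by either of the equivalent equations
\begin{equation}\label{eq:eps}
1+(\Omega-1)p^2=sz(d+\eps),\qquad sz\eps=(1-\beta)(1-p).
\end{equation}
They have a solution $z(\eps,s)=1+s(\omega^{-1}-\eps)+O(s^2)$, analytic for $|\eps|<2$ and small $|s|$. After this substitution, $K$ is a series in $s$ whose coefficients are polynomials in $\eps$.

\begin{prop}\label{prop:K}
There is $\eps_0\in(0,1)$ such that $|[s^n]K|\le Cn!R^{-n}n^{\kappa-7/8}$ for $n\ge1$ and complex $|\eps|\le\eps_0$. At $\eps=0$,
\[
[s^n]K=-\kappa^{-2}(n+\kappa)!\,[t^{n+\kappa}]Y^\kappa+O\big(n!R^{-n}n^{\kappa-15/8}\big).
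\]
\end{prop}

\begin{prop}\label{prop:Y}
For $\A=\Z$ we have $2/3<R<5/3$, and $Y$ is bounded on $|t|<R$. It continues analytically to all points of $|t|=R$ except finitely many non-real points $t_j$. Near $t_j$ it is a convergent power series in $(1-t/t_j)^{1/2}$ whose first two coefficients are non-zero.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The argument follows Bender's treatment of rapidly growing coefficients \cite{Be}. By \eqref{eq:crit} and \eqref{eq:eps}, $z_c=z(\eps_c,s)$, where the formal series $\eps_c$ solves
\[
\eps=F(\eps,s):=\frac{(1-p)\beta^7}{sz^2}\,K .
\]
Since $F=O(s)$, Lagrange inversion gives
\begin{equation}\label{eq:lagr}
z_c=z(0,s)+\sum_{r\ge1}\frac1r[\eps^{r-1}]\big(F^r\,\partial_\eps z\big).
\end{equation}
Let $T_n=n!R^{-n}n^{\kappa+1/8}$, and note that $\sum_{i=1}^{n-1}T_iT_{n-i}\le CT_{n-1}$. For $|\eps|\le\eps_0$, the series $F$ and $\partial_\eps z$ have no constant term, and their $n$th coefficients are at most $CT_n$ in modulus, by Proposition~\ref{prop:K}. Induction on $r$ and Cauchy's estimate in $\eps$ bound the coefficient of $s^n$ in the $r$th term of \eqref{eq:lagr} by $C^rT_{n-r}$ for $r<n$; it vanishes for $r\ge n$. The terms with $r\ge2$ therefore contribute $O(T_{n-2})$, as does the convergent series $z(0,s)$.

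The term $r=1$ is $-K$, at $\eps=0$, times an analytic function equal to $1$ at $s=0$. Hence
\[
[s^n]z_c=-[s^n]K|_{\eps=0}+O(n!R^{-n}n^{\kappa-15/8}).
\]
Now apply Proposition~\ref{prop:K} and use $a_n=\omega^{n-1}[s^{n-1}]z_c$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:cube} and~\ref{cor:lattice}]
On the hypercube, $Y+\frac12\log(1-t/R)$ is analytic in a disc of radius greater than $R$. So $[t^N]Y\sim R^{-N}/(2N)$ and $[t^N]Y^2\sim R^{-N}\log N/(2N)$, which gives Corollary~\ref{cor:cube}.

On $\Z^d$, Proposition~\ref{prop:Y} and singularity analysis \cite[Theorem VI.5]{FS} give
\[
[t^N]Y^\kappa=N^{-3/2}\sum_jA_j't_j^{-N}+O(N^{-5/2}R^{-N}),\qquad A'_j\neq0 .
\]
The formula in Corollary~\ref{cor:lattice} follows. The sequence $\sum_jA_j(R/t_j)^n$ is real and bounded. Its mean is zero, since no $t_j$ equals $R$, and its mean square is $\sum|A_j|^2>0$. It therefore exceeds some $c>0$ on a set of positive lower density, and so does its negative.
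\end{proof}

\subsection{Overview of Sections~\ref{sec:patterns}--\ref{sec:final}}

Section~\ref{sec:patterns} constructs $K$. Section~\ref{sec:diagrams} writes it as a sum of Laplace integrals indexed by diagrams. Section~\ref{sec:count} shows that complicated diagrams are rare, and identifies the dominant ones. Section~\ref{sec:analytic} gives the analytic estimates which ensure that no diagram has a singularity closer than $R$. Section~\ref{sec:final} combines these.

\section{Patterns, proof of Propositions~\ref{prop:root} and~\ref{prop:renewal}}\label{sec:patterns}

\subsection{The subgraph expansion}

Let $H$ range over isomorphism classes of finite connected simple graphs with terminals $o,o'$ in which every edge lies on a simple path from $o$ to $o'$. Write $|H|$ for the number of edges. For self-avoiding walk, let $D(H)=\I{H\text{ is a path}}$. For percolation, give the edges of $H$ separate parameters $p_e$, and let $D(H)$ be the coefficient of $\prod_ep_e$ in the probability that $o$ is connected to $o'$. Inclusion--exclusion gives the classical expansion
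\begin{equation}\label{eq:sub}
\chi=\sum_H\frac{D(H)}{|\Aut H|}\,p^{|H|}\,\#\{\text{injective homomorphisms }H\to\G,\ o\mapsto0\}.
\end{equation}
Automorphisms always fix the terminals. The weight $D$ satisfies $|D(H)|\le2^{|H|}$, is unchanged by subdividing an edge, and is multiplicative when graphs are joined in series.

\begin{proof}[Proof of Proposition~\ref{prop:root}]
For self-avoiding walk this is how the coefficients are constructed: $1/\chi=1-\Omega p-\hat\Pi_p$, the lace expansion series $\hat\Pi_p$ lies in $\cR$, and the $a_n$ are obtained by solving $1/\chi=0$ iteratively. See \cite{HS95}, \cite[Section 3]{Gr} and the proof of \cite[Theorem 1.3]{Sl}.

For percolation we use the following result of \cite[Section 2]{HS05}. There is a $\bar p$ that satisfies \eqref{eq:exp} and for which $1/\chi(\bar p)=O(s^M)$ for all $M$. For $p\le\bar p$ we have $1/\chi=(1+\hat\Pi_p)^{-1}-z$, and $\hat\Pi_p$ equals a polynomial in $(z,s)$ divisible by $s$, up to a uniform error $O(s^M)$. Thus for each $M$ there is a polynomial $\Pi_M$ with
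\[
1/\chi-\Pi_M(z,s)=O(s^M)\quad\text{uniformly for }0\le p\le\bar p .
\]
In particular $\Pi_M(z_c,s)\equiv0\pmod{s^M}$.

At most $(4\Omega)^n$ connected subgraphs with $n$ edges contain $0$. So by \eqref{eq:sub}, $1/\chi-\Pi_M$ is analytic and uniformly bounded in a fixed disc $|z|\le z_0$. It is $O(s^M)$ on $[0,z_0]$, so by the two-constants theorem it is $O(s^{M/2})$ on a smaller fixed circle. Each of its Taylor coefficients is a polynomial in $s$, and hence is divisible by $s^{M/2}$ when $M$ is even. Letting $M\to\infty$ proves both claims.
\end{proof}

\subsection{Removing injectivity}

Call the $\Omega$ unit vectors of $\G$ \emph{letters}. A letter $\la$ has an inverse $\bar\la=-\la$ and a \emph{colour}, which is its coordinate. An \emph{immersion} is a homomorphism $\varphi:H\to\G$ with $\varphi(o)=0$ that is injective on the neighbours of each vertex. Equivalently, it is an assignment of letters to directed edges that sums to zero around every cycle and is \emph{reduced}: the letters leaving any vertex are distinct.

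Let $S$ be a set of vertices of $H$. A vertex is \emph{marked} if it is in $S$, is a terminal, or has degree at least three. The marked vertices cut $H$ into paths, called \emph{segments}. A segment is \emph{long} if it has at least eight edges, and \emph{short} otherwise. The components that remain when the long segments are removed are \emph{blocks}.

A \emph{pattern} is a triple $(H,S,\sim)$, where $\sim$ is an equivalence relation on $S$ with no singleton class. Its \emph{quotient} $\Gamma$ is the multigraph whose vertices are the marked vertices modulo $\sim$ and whose edges are the segments. The components of $\Gamma$ without its long segments are \emph{groups}; each group is a union of blocks. An immersion \emph{fits} the pattern if, for $u,u'\in S$ in the same group, $\varphi(u)=\varphi(u')$ exactly when $u\sim u'$.

\begin{lem}\label{lem:W}
There are weights $W=W(H,S,\sim)$ such that, for every immersion $\varphi$,
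\[
\I{\varphi\text{ is injective}}=\sum_{S,\sim}W\,\I{\varphi\text{ fits }(H,S,\sim)} .
\]
The weight is a product over groups. The factor of a group with $b$ blocks and $r$ vertices of $S$ depends only on how $\sim$ and the blocks partition those vertices, and has modulus at most $2^{r+b}b!$.
\end{lem}

\begin{proof}
Let $\vartheta(j)=(-1)^j(1-j)$, so that $\sum_j\binom nj\vartheta(j)=\I{n\le1}$. Then
\[
\I{\varphi\text{ is injective}}=\sum_Sw(S),\qquad w(S)=\prod_{x\in\G}\vartheta(|S\cap\varphi^{-1}(x)|).
\]
Fix $S$. For a set $\mathcal J$ of blocks, write $w(\mathcal J)$ for $w$ applied to the vertices of $S$ in those blocks. Define its cumulant by
\[
w^T(\mathcal J)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{\mathcal J'\in\pi}w(\mathcal J'),
\]
where $\pi$ ranges over partitions of $\mathcal J$. By M\"obius inversion, $w(S)$ is the sum, over partitions of the set of all blocks, of the product of the cumulants of the parts.

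The function $w$ is multiplicative on sets with disjoint images. So $w^T(\mathcal J)$ vanishes unless the blocks of $\mathcal J$ are connected by coincidences between vertices of $S$. Since $\vartheta(1)=0$, it also vanishes if one of these vertices coincides with no other. In a non-zero term, let $\sim$ record the coincidences within each part. The parts are then the groups of $(H,S,\sim)$, and $\varphi$ fits this pattern. Take $W$ to be the product of the cumulants. The bound holds because $|\vartheta(j)|\le2^j$ and $b$ objects have at most $2^bb!$ ordered partitions.
\end{proof}

Hence $\chi$ is the sum, over isomorphism classes of patterns, of the \emph{values}
\[
\frac{DW}{|\Aut|}\,p^{|H|}\,\#\{\text{immersions that fit}\}.
\]
The weight $W=-1$ of a group with a single equivalent pair will be used below.

\subsection{Pieces}\label{sec:pieces}

A pattern is \emph{irreducible} if no long segment is a bridge of $\Gamma$. A \emph{piece} is an irreducible pattern in which each terminal lies outside $S$, has degree one, and is adjacent to a marked non-terminal vertex. We define $K$ to be the sum of the values of all pieces.

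In a piece, every non-terminal vertex of $\Gamma$ has degree at least three, and a class of $\sim$ has degree at least four.

\begin{lem}\label{lem:bead}
Suppose that the short segments of a piece carry reduced letters which sum to zero around every cycle of short segments in $\Gamma$. Let $\cB$ be a connected subgraph of $\Gamma-\{o,o'\}$. Let $r$ be the number of half-edges at its vertices that do not belong to $\cB$, and let $\ell$ be the total length of the segments on cycles of $\cB$. Then $\ell\neq1$. If $\ell=2$ then $r\ge4$. If $\ell=0$ then $r\ge3$, with equality only when $\cB$ is a single vertex of degree three.
\end{lem}

\begin{proof}
If $\cB$ is a tree then $r=2+\sum(\deg-2)$, which gives the last claim. A loop of length one cannot sum to zero, and a loop of length two that sums to zero is not reduced. So $\ell\ne1$, and if $\ell=2$ the cycle is a double edge. Its two edges carry the same letter, so at each end they belong to different vertices of $H$. Both ends then have degree at least four. Contracting the double edge leaves a tree with a vertex of degree at least four, so $r\ge4$.
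\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:renewal}]
Let $\ell$ be the total length of the segments on cycles of $\Gamma$. A colour that occurs on these segments occurs there at least twice. So a fitting immersion uses at most $|H|-\ell/2$ colours, and the value of the pattern is $z^{|H|}$ times a polynomial in $s$ of order at least $\ell/2$.

All but two vertices of $\Gamma$ have degree at least three, so there are at most $3\ell+1$ segments. In an irreducible pattern the bridges are short, so only finitely many have a given $\ell$. Any sum of values of distinct irreducible patterns therefore lies in $\cR$. Lemma~\ref{lem:bead} with $\cB=\Gamma-\{o,o'\}$ gives $\ell\ge3$ for pieces, so $K\in s^2\cR$.

A bridge of $\Gamma$ consists of bridges of $H$, and so separates $o$ from $o'$. Cut a pattern at all its long bridges, keeping the two end edges of each as pendant edges. This gives an initial irreducible pattern, a sequence of pieces, and a final irreducible pattern. The factors $D$, $W$ and $|\Aut|$ are multiplicative, and the condition of fitting does not couple the parts.

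Given its first letter, a bridge of length $n$ can be completed in $(\Omega-1)^{n-1}$ ways. By symmetry, the total value of the next part does not depend on the letter by which it is entered. So each bridge contributes the factor
\[
L_0=\sum_{n\ge8}\frac{\beta^{n-1}}{z}=\frac{\beta^7}{z(1-\beta)},
\]
and $\chi=K_0+K_1L_0(1-KL_0)^{-1}K_2$ with $K_0,K_1,K_2\in\cR$. It follows that $\chi\cdot(1-\beta-\beta^7K/z)\in\cR$. Thus $1-\beta-\beta^7K/z$ is a multiple of $1/\chi$ in $\cR$, and it vanishes at $z_c$ by Proposition~\ref{prop:root}.
\end{proof}

\section{Diagrams and their Laplace integrals}\label{sec:diagrams}

A \emph{shape} is a piece with the lengths of its long segments forgotten. Fix a representative of each shape and orient its segments. Let $E$ be the number of long segments. We call a letter \emph{explicit} if it lies on a short segment, or is one of the first four or last four letters of a long segment. The remaining middle words can be summed exactly.

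Let $x_\lc$ be $p$ times the letter $\lc$, in the group algebra of $\G$. Let $G_{\la\lb}$ be the generating function of the possibly empty words that can be placed between $\la$ and $\lb$ without backtracking. Then
\begin{equation}\label{eq:NB}
G_{\la\lb}=\frac{(1-x_{\bar\la})(1-x_{\bar\lb})+\big(\I{\lb=\la}x_{\bar\la}-\I{\lb=\bar\la}\big)\cN}{(1-p^2)\,\cN},
\qquad \cN=1+(\Omega-1)p^2-\sum_\lc x_\lc .
\end{equation}
Indeed, using $x_\lc x_{\bar\lc}=p^2$ one checks that the right side satisfies the defining recursion $G_{\la\lb}=\I{\lb\ne\bar\la}+\sum_{\lc\neq\bar\la}x_\lc G_{\lc\lb}$.

Expand the numerator of \eqref{eq:NB} into monomials. Each contributes at most two more letters to the segment, which we also call explicit. Every term other than the initial $1$ forces two explicit letters to have the same colour.

A \emph{diagram} consists of a shape, a choice of term for each long segment, and the explicit letters, up to permutation of the colours. We require that the letters on the edges of $H$ are reduced, that they sum to zero around cycles within groups, and that inequivalent vertices of $S$ in the same group get different positions. Write $m$ for the number of explicit letters and $k$ for the number of colours among them. A diagram has $(d)_k=d(d-1)\cdots(d-k+1)$ realisations.

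It remains to impose that all cycles of $\Gamma$ close. A \emph{tension} is the gradient of an $\A$-valued function on the vertices of $\Gamma$. Let $V$ be the group of $\A$-valued functions on segments, modulo tensions, and let $[f]\in V$ be the class of the indicator of the segment $f$. All cycles close if and only if, in each coordinate, the displacements of the segments represent $0\in V$. Let $\tau_1,\dots,\tau_k\in V$ be the contributions of the explicit letters of the $k$ colours.

By \eqref{eq:eps}, as a formal series integrated term by term,
\[
\cN^{-1}=\frac1{sz}\int_0^\infty e^{-\eps y}\exp\Big(\frac y\omega\sum_\lc \lc-dy\Big)\,dy,
\]
and the last exponential is the law of $d$ independent walks on $\A$ at time $y$. Let $\nu_y$ be the law of $\sum_fX_f[f]$, where $f$ ranges over long segments and the $X_f$ are independent with laws $P_{y_f}$. The diagram then contributes to $K$ the value
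\begin{equation}\label{eq:value}
\frac{DW}{|\Aut|}\,s^{m-k-E}\,\Theta(\eps,s)\,\cI,\qquad
\cI=\int e^{-\eps\sum_f y_f}\,\nu_y(0)^{d-k}\prod_{i=1}^k\nu_y(\tau_i)\,dy .
\end{equation}
Here $\Theta$ is $\omega^{-m}z^{m-E}\prod_{i<k}(1-is)$ times the coefficients of the chosen terms in \eqref{eq:NB}. It is bounded by $C^m$ for $|\eps|\le1$ and $|s|\le c/m$, so
\begin{equation}\label{eq:Theta}
|[s^r]\Theta|\le C^m(Cm)^r .
\end{equation}
If $E=0$, then $\cI$ is the indicator that every $\tau_i$ is zero.

No long segment is a bridge, so $e^{\sum y_f}\nu_y(0)=1+O(|y|^2)$. The substitution $y=sx$ and Watson's lemma then show that the formal series $\cI$ is the asymptotic expansion, as $d\to\infty$, of the integral over any small neighbourhood of the origin in the positive orthant. We may therefore change variables in it.

Two long segments are \emph{in series} if they form a cut of $\Gamma$, or equivalently if $[f]=\pm[f']$. Let the series classes be $\alpha=1,\dots,q$, with sizes $E_\alpha$ and representatives $f_\alpha$. The law $\nu_y$ depends only on the total time $y_\alpha$ of each class. Put $w_\alpha=g(y_\alpha)$ and
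\[
v_x(t)=\frac{P_{Y(t)}(x)}{P_{Y(t)}(0)},\qquad
Z_\tau(w)=\sum_{x:\,\sum x_\alpha[f_\alpha]=\tau}\ \prod_\alpha v_{x_\alpha}(w_\alpha).
\]
Write $v=v_1$, $Z=Z_0$ and $\mu(\tau)=Z_\tau/Z$. Then $Y'=1/(1-v)$ and $\nu_y(\tau)=e^{-\sum w_\alpha}Z_\tau(w)$.

Finally let $w=\lambda\sigma$, with $\sigma$ in the standard simplex, and let $t(\lambda)=\lambda-\log Z(\lambda\sigma)$, so that $\nu_y(0)=e^{-t}$. Using $t$ as the radial variable gives $\cI=\sum_{N\ge0}N!\,h_Ns^{N+1}$, where
\begin{equation}\label{eq:h}
h_N=\int d\sigma\,\frac1{2\pi i}\oint\frac{\lambda^{q-1}\,d\lambda}{t(\lambda)^{N+1}}
\prod_{\alpha=1}^q\frac{Y(w_\alpha)^{E_\alpha-1}Y'(w_\alpha)e^{-\eps Y(w_\alpha)}}{(E_\alpha-1)!}\prod_{i=1}^k\mu(\tau_i)
\end{equation}
and the contour is a small circle around $0$.

\section{Counting diagrams}\label{sec:count}

\subsection{The principal diagrams}

Fix one series class, say class $1$, and let $V_1\subseteq V$ be generated by $[f_1]$. Call colour $i$ \emph{regular} if $\tau_i\in V_1$. The \emph{deficiency} of the diagram is
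\[
\Delta=m-\#\{\text{regular colours}\}.
\]
The \emph{bubble} is the shape with $S=\emptyset$ in which two long segments join the neighbours of $o$ and $o'$. The \emph{tadpole} is the shape in which one long segment joins these two neighbours, and they are equivalent. A diagram is \emph{principal} if its explicit letters have distinct colours and its shape is the bubble (for percolation) or the tadpole (for self-avoiding walk).

\begin{lem}\label{lem:def}
Every diagram has $\Delta\ge\frac32(E_1-2)$. Every non-principal diagram has $\Delta\ge E_1-\kappa+1$.
\end{lem}

\begin{proof}
Deleting class $1$ and the terminals splits $\Gamma$ into $E_1$ components arranged in a ring, which we call beads. Summing around a cycle inside a bead is a homomorphism $V\to\A$ that vanishes on $V_1$. So a colour that occurs only once, on such a cycle, is not regular. A colour that occurs $r\ge2$ times contributes at least $r-1\ge r/2$ to $\Delta$. Hence $\Delta$ is at least half the number of explicit letters on cycles inside beads.

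Apply Lemma~\ref{lem:bead}. A bead not adjacent to a terminal has $r=2$, and contributes at least $3/2$ to $\Delta$. This proves the first claim. A bead adjacent to just one terminal has $r=3$, and contributes at least $3/2$ unless it is a single vertex.

Consider percolation. If both terminals are adjacent to the same bead, then $\Delta\ge\frac32(E_1-1)$. Otherwise, since $\Delta$ is an integer, $\Delta\ge E_1-1$ unless $E_1=2$, both beads are single vertices, and $\Delta=0$. The diagram is then principal.

For self-avoiding walk, all non-terminal degrees are even, so both terminals are adjacent to the same bead. If $E_1\ge2$ then $\Delta\ge\lceil\frac32(E_1-1)\rceil\ge E_1$. If $E_1=1$ and $\Delta=0$, the bead is a tree with $r=4$ and even degrees. It is then a single vertex, and the diagram is principal.
\end{proof}

\subsection{Complicated diagrams are rare}

The next bound decays faster than any exponential. This allows us to lose factors $C^m$ freely everywhere else.

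\begin{lem}\label{lem:count}
Fix $C_0$ and $m$. For each shape, let $\mu^*:V\to[0,\infty)$ satisfy $\mu^*(0)=1$ and $\sum_\tau\mu^*(\tau)\le C_0$. Then, summing over all diagrams with $m$ explicit letters,
\[
\sum\frac{|DW|}{|\Aut|}\,m^{k-m}\prod_{i=1}^k\mu^*(\tau_i)\le C^m(\log m)^{-m/1000},
\]
where $C$ depends only on $C_0$.
\end{lem}

\begin{proof}
Since $(m)_k\ge(m/e)^k$, it suffices to sum $|DW|\,|\Aut|^{-1}\prod_{i\le m}\mu^*(\tau_i)$ over realisations in dimension $m$, and to bound the result by $C^mm^m(\log m)^{-m/1000}$. Unused colours have $\tau_i=0$.

\emph{Closing segments.} For each shape, choose long segments that join the groups in a tree. Call the other long segments \emph{closing}, and let $L$ be their number. In a group with $b$ blocks, choose $b-1$ pairs of equivalent vertices that join the blocks in a tree, and call these pairs \emph{links}. As $H$ is connected, there are at most $L$ links in total. Lemma~\ref{lem:W} therefore gives $|DW|\le C^mm^L$.

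Fix the shape and all letters except the eight outer letters of each closing segment. By Cauchy--Schwarz, the number of words of length eight with a given sum is at most the number with sum zero, which is at most $Cm^4$. Each closing segment lies on a cycle that contains no other. So the sums of the $L$ words are determined by $(\tau_1,\dots,\tau_m)$. Summing $\prod_i\mu^*(\tau_i)$ over these $8L$ letters thus gives at most $(Cm^4)^LC_0^m$.

\emph{Encoding the rest.} It remains to count isomorphism classes of the other data. Form a graph $H'$ from $H$ by deleting the closing segments, replacing the middle of each other long segment by a special edge, and adding a special edge for each link. The graph $H'$ is connected, has at most $3m$ vertices, and its special edges are bridges. Giving them displacement zero assigns a position in $\A^m$ to every vertex. The relation $\sim$ is determined by these positions, the set $S$ and the groups.

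Explore $H'$ by depth-first search from $o$. There are $C^m$ choices for the plane tree, the types of its vertices and edges, the terms chosen in \eqref{eq:NB}, and the number of back edges from each vertex to earlier vertices. There are at most $3m$ choices for each letter on a tree edge or from \eqref{eq:NB}. A back edge is specified by its earlier end, in at most $3m$ ways, and its letter is then determined. The ends of the closing segments have at most $(3m)^{2L}$ choices. Altogether we obtain the bound
\[
C^m\,m^{L}\,m^{4L}\,m^{m-8L}\,m^{2L}=C^mm^{m-L}.
\]
We improve it in two alternative ways. Both use that two distinct points of $\A^m$ have at most two common neighbours.

\emph{Back edges.} Let $J$ be the number of back edges. If a vertex $u$ has $r\ge1$ of them, choose their ends first, in at most $(3m)^r/r!$ ways. These ends and the parent of $u$ have distinct positions, so the letter into $u$ has at most two choices. This saves a factor $C/(m\,r!)\le C(\log m)^{-r}$. The total saving is $C^m(\log m)^{-J}$.

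\emph{Coincidences.} At least $|S|/2$ vertices $u\in S$ are equivalent to an earlier vertex. Keep those which are first children and are reached by two consecutive non-special edges. The search tree has at most $J+2L+2$ leaves, so at most $J+4L+3$ vertices are discarded. Of the rest, keep those with the more common parity of depth, so that their two-edge paths are edge-disjoint.

For each such $u$, choose an earlier equivalent vertex, in at most $3m$ ways. That vertex precedes the parent of $u$, so its position is already known. The last two letters do not backtrack, so together they have at most two choices. The total saving is $C^mm^{-(|S|/2-J-4L-3)/2}$.

\emph{Conclusion.} The cycle rank of $H$ is at most $J+L$, so there are at most $|S|+3J+3L+1$ segments. Each carries at most ten explicit letters. If $J+L\ge m/1000$, the first saving and the factor $m^{-L}$ suffice. Otherwise $|S|\ge0.097m-1$, and the second saving is at most $C^mm^{-m/50}$. Summing over $J$, $L$ and $|S|$ completes the proof.
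\end{proof}

\section{Analytic estimates, proof of Proposition~\ref{prop:Y}}\label{sec:analytic}

\subsection{The function $Y$}

\begin{proof}[Proof of Proposition~\ref{prop:Y}]
The bound $R<5/3$ is Lemma~\ref{lem:R}. On $|t|<R$ we have $I_0(Y)=e^{Y-t}\neq0$ and $v_x=I_x(Y)/I_0(Y)$.

We first claim that
\begin{equation}\label{eq:Phi}
|\Re Y|-\log|I_0(Y)|\le|t| .
\end{equation}
The left side is $\Re t$ where $\Re Y\ge0$, and $\Re(t-2Y)$ elsewhere. Let $j_1,j_2,\dots$ be the positive zeros of the Bessel function $J_0$. Since $v=\sum_r\big((Y-ij_r)^{-1}+(Y+ij_r)^{-1}\big)$, we have $\Re v<0$ where $\Re Y<0$. There $|(t-2Y)'|=|1+v|/|1-v|<1$. Integrating along a ray from the last point at which $\Re Y\ge0$ gives \eqref{eq:Phi}. As $e^{-|\Re y|}I_0(y)\to0$ when $|y|\to\infty$, it follows that $Y$ is bounded.

Let $|t_0|=R$. The limit points of $Y$ at $t_0$ form a connected set of solutions of $e^{-y}I_0(y)=e^{-t_0}$, so there is just one, say $y_0$. If $g'(y_0)\ne0$, then $Y$ continues analytically to $t_0$. Otherwise $I_1(y_0)=I_0(y_0)$. This equation has no real solution and finitely many in any bounded set. At a solution, Bessel's equation gives $g''(y_0)=1/y_0\ne0$, so $Y$ has a square-root singularity as stated. Since $Y$ is real on the real axis, $t_0$ is not real.

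It remains to show $R>2/3$. The ratios $r_x=I_x(y)/I_{x-1}(y)$ satisfy $r_x=y/(2x+yr_{x+1})$. For $|y|\le1$, downward induction gives $|r_x|\le1/(2x-1)$. Hence
\[
\Big|1-\frac{r_2}{r_1}\Big|=\Big|\frac{2+y(r_3-r_2)}{4+yr_3}\Big|\le\frac23 ,
\]
that is, $|v^2-v_2|\le\frac23|v|^2$ as long as $|Y|\le1$. We also have
\[
v'=\frac{1+v}2-\frac{v^2-v_2}{2(1-v)} .
\]
Along a ray, as long as $|Y|\le1$, it follows that $|v(t)|\le u(|t|)$, where $u'=(3-u^2)/(6(1-u))$ and $u(0)=0$. The time that $u$ takes to reach $0.415$ is at least
\[
\int_0^{0.415}2(1-x)(1+x^2/3)\,dx>0.668 .
\]
Until then, $|Y|\le\int_0^{0.415}6(3-x^2)^{-1}dx<0.9$, so the condition $|Y|\le1$ persists. Thus $|v|\le0.415$ for $|t|\le2/3$. Since $v\to1$ at a singular point, $R>2/3$.
\end{proof}

On the hypercube $v=e^t-1$. Using this or Proposition~\ref{prop:Y}, we have for both graphs, for $0<\delta\le\frac12$ and $|t|\le(1-\delta)R$,
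\begin{equation}\label{eq:basic}
|Y(t)|+\int_0^{2\pi}|Y'(te^{i\theta})|\,d\theta\le C\log\frac1\delta,\qquad
|v'|\le C|Y'|,\qquad \sum_{x\neq0}|v_x(t)|\le C|t| .
\end{equation}
On $\Z^d$ we also need explicit constants.

\begin{lem}\label{lem:v}
Let $\A=\Z$ and $\rho=3R/5$. For $|t|<R$ and $\xi=|t|/(0.4R)$,
\[
|v_x(t)|\le\big(0.415\,\rho\max(\xi,\xi^{2.2})\big)^{|x|}.
\]
\end{lem}

\begin{proof}
Let $x\ge1$. The previous proof gives $|v_x|\le0.415^x$ for $|t|\le2/3$, because $|r_j|\le1/3$ for $j\ge2$. As $v_x$ vanishes to order $x$ at $0$, Schwarz's lemma gives the claim for $\xi\le1$.

On the real line $|J_x|\le0.582$, since $\max|J_1|=0.5818\ldots$ and $\max|J_x|$ decreases with $x$ \cite{La}. By Phragm\'en--Lindel\"of, $|I_x(y)|\le0.582\,e^{|\Re y|}$. So \eqref{eq:Phi} gives
\[
|v_x|\le0.582\,e^R\le3.1\rho\le(3.1\rho)^x\qquad(|t|<R).
\]
The middle inequality holds at $R=2/3$ and $R=5/3$, and so in between by convexity. Since $3.1<0.415\cdot2.5^{2.2}$, Hadamard's three-circles theorem gives the claim for $\xi\ge1$.
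\end{proof}

\subsection{Interaction between loops}

The next lemma says that the loops of any diagram are close to independent, in a region that extends beyond total size $R$.

\begin{lem}\label{lem:Z}
For every shape, if $\max_\alpha|w_\alpha|<R$ and $\sum_\alpha|w_\alpha|\le6R/5$, then $|Z(w)-1|<1$ and $|\log Z(w)|\le0.98R/5$.
\end{lem}

\begin{proof}
The sum defining $Z$ runs over the tensions supported on the representatives $f_\alpha$. Every such tension is a sum of signed minimal cuts $B$ consisting of representatives, with no cancellation on any edge. For $\A=\Z/2$ it is a disjoint union of them. No cut consists of one or two representatives. So each $B$ has at least three elements, and no two have a symmetric difference of size two. Lemma~\ref{lem:packing} therefore applies: with $u^B=\prod_{\alpha\in B}u_\alpha$,
\[
\Sigma:=\sum_Bu^B\le\Psi\Big(\sum_\alpha u_\alpha\Big),\qquad \Psi(U)=\frac{U^3}{27}+\frac{U^4}{195-19.5\,U}.
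\]

On the hypercube take $u_\alpha=e^{|w_\alpha|}-1$. Then $\sum u_\alpha\le2^{1.2}-1<1.3$, so $\Sigma<0.099$. Hence $|Z-1|\le e^{\Sigma}-1<0.105$ and $|\log Z|<0.12$, which suffices.

On $\Z^d$ let $\xi_\alpha=|w_\alpha|/(0.4R)$ and $u_\alpha=0.415\rho\max(\xi_\alpha,\xi_\alpha^{2.2})$. Order the classes so that $\xi_1\ge\xi_2\ge\cdots$, and note that $\sum\xi_\alpha\le3$. We claim that $\Sigma\le\Psi(1.39\rho)$. If $\xi_1\le1$, this is immediate. Otherwise define $b_1\ge b_2\ge b_3$ by
\[
(b_1,b_2,b_3)=\begin{cases}\big(\xi_1^{2.2},\ \frac{3-\xi_1}2,\ \frac{3-\xi_1}2\big)&\text{if }\xi_2\le1,\\[2pt]
\big(\xi_1^{2.2},\ \xi_2^{2.2},\ 3-\xi_1-\xi_2\big)&\text{if }\xi_2>1.\end{cases}
\]
If $b_3=0$ then $\Sigma=0$, so assume $b_3>0$. The product $b_1b_2b_3$ is largest at $\xi_1=11/7$ in the first case and at $\xi_1=\xi_2=11/9$ in the second. In both cases it is less than $1.38$.

Let $\bar b=(b_1b_2b_3)^{1/3}$. Multiply $u_1$ by $\bar b/b_1$, $u_2$ by $\bar b/b_2$, and all other $u_\alpha$ by $\bar b/b_3$. This does not decrease any $u^B$, since $|B|\ge3$. The new weights sum to at most $3\bar b\cdot0.415\rho<1.39\rho$, which proves the claim.

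Now $\Psi(1.39)<0.122$ and $\rho<1$, so $\Sigma\le0.122\rho$. By Lemma~\ref{lem:v},
\[
|Z-1|\le\prod_B\frac{1+u^B}{1-u^B}-1\le\frac{2\Sigma}{1-\Sigma}.
\]
By convexity,
\[
|\log Z|\le\log\frac{1-\Sigma}{1-3\Sigma}\le\rho\log\frac{0.878}{0.634}<0.326\rho<0.98R/5 .\qedhere
\]
\end{proof}

\section{Proof of Propositions~\ref{prop:K} and~\ref{prop:a4}}\label{sec:final}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Fix $n\ge1$ and a diagram with $E\ge1$. Put
\[
M=n+m,\qquad\delta=\frac m{2M},\qquad j=k+E-m,\qquad N=n+j-1,
\]
and note that $|j|\le m$. Omitting the factor $DW/|\Aut|$, the coefficient of $s^n$ in \eqref{eq:value} is
\begin{equation}\label{eq:coef}
\sum_{r=0}^N\big([s^r]\Theta\big)\,(N-r)!\,h_{N-r}.
\end{equation}
We may assume $N\ge0$. Split the integral \eqref{eq:h} according to which coordinate of $\sigma$ is largest. There are at most $m$ choices. Call the chosen class $1$, and let $\eta=1-\sigma_1$.

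\emph{The contour.} Let $\Lambda=R\min(1/\sigma_1,6/5)$. We claim that
\[
|\log Z(\lambda\sigma)|\le0.98(\Lambda-R)\qquad\text{for }|\lambda|<\Lambda .
\]
If $\Lambda=6R/5$, this is Lemma~\ref{lem:Z}. Otherwise $|w_1|<R$ and $\sum_{\alpha\ne1}|w_\alpha|\le\Lambda-R$. Multiply the $w_\alpha$ with $\alpha\neq1$ by a complex number of modulus at most $R/(5(\Lambda-R))$. Lemma~\ref{lem:Z} still applies, and $Z=1$ when that number is $0$. So Schwarz's lemma gives the claim.

By Schwarz's lemma again, $t(\lambda)$ has no zero in $0<|\lambda|<\Lambda$. We may therefore move the contour in \eqref{eq:h} to $|\lambda|=(1-\delta)\Lambda$. Since $\Lambda-R\ge R\eta/5$, on this circle
\[
(1-\delta)R(1+c\eta)\le|t|\le C,\qquad\text{and so}\qquad |t|^{r-N-1}\le C^{r+m}R^{-n}e^{-c\eta M}.
\]
By \eqref{eq:Theta} and $(N-r)!\le N!/r!$,
\[
\sum_{r=0}^N|[s^r]\Theta|\,C^r(N-r)!\le C^mN!\le C^m\,n!\,M^{j-1}.
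\]

\emph{The integrand.} On the contour, $|w_1|\le(1-\delta)R$, and $|w_\alpha|\le0.6R$ for $\alpha\ne1$. Thus for $\alpha\ne1$ we have $|Y(w_\alpha)|\le C\sigma_\alpha$ and $|Y'(w_\alpha)|\le C$. By \eqref{eq:basic}, the factors $e^{-\eps Y}$ have product at most $C\delta^{-C|\eps|}$.

By \eqref{eq:basic} and Lemma~\ref{lem:Z}, $|\mu|$ has total mass at most $C$, of which at most $C\eta$ lies outside $V_1$. Let $\mu^*=|\mu|$ on $V_1$ and $\mu^*=|\mu|/\eta$ elsewhere, with $0/0=0$. Then $\mu^*$ satisfies the hypotheses of Lemma~\ref{lem:count}. If $k'$ colours are not regular, then
\[
e^{-c\eta M/2}\prod_i|\mu(\tau_i)|=e^{-c\eta M/2}\,\eta^{k'}\prod_i\mu^*(\tau_i)\le C^m\delta^{k'}\prod_i\mu^*(\tau_i).
\]
What remains is integration against the measure
\[
e^{-c\eta M/2}\prod_{\alpha\ne1}\frac{\sigma_\alpha^{E_\alpha-1}}{(E_\alpha-1)!}\cdot\frac{|Y(w_1)|^{E_1-1}|Y'(w_1)|}{(E_1-1)!}\,d\sigma\,|d\lambda| .
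\]
For fixed $n$ and $m$, this measure and $\mu^*$ depend on the shape but not on the letters. The measure has mass at most $C^mM^{E_1-E}\log^{E_1}(1/\delta)/(E_1-1)!$.

Now substitute $M=m/(2\delta)$, and use $m^{E_1-1}\le e^m(E_1-1)!$ and $\Delta=m-k+k'$. The part of \eqref{eq:coef} under consideration is at most
\begin{equation}\label{eq:master}
C^m\,n!\,R^{-n}\;\delta^{\Delta-E_1+1-C|\eps|}\log^{E_1}(1/\delta)\;m^{k-m}\,\Big\langle\prod_i\mu^*(\tau_i)\Big\rangle ,
\end{equation}
where $\langle\cdot\rangle$ is the average under the normalised measure.

\emph{Non-principal diagrams.} By Lemma~\ref{lem:def}, $\Delta-E_1+1\ge\max(2-\kappa,E_1/2-2)$. Using $\log(1/\delta)\le200\,\delta^{-1/200}$, and treating $E_1\le12$ and $E_1>12$ separately, we find for $|\eps|\le\eps_0$ with $\eps_0$ small that
\[
\delta^{\Delta-E_1+1-C|\eps|}\log^{E_1}(1/\delta)\le C^m\delta^{2-\kappa-1/8}\le C^mn^{\kappa-15/8}.
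\]
Sum \eqref{eq:master} over the diagrams of each shape, and bound the average by the supremum over $\sigma$, $\lambda$ and the choice of class $1$. Lemma~\ref{lem:count} then bounds the total contribution of the non-principal diagrams with $E\ge1$ by
\[
n!R^{-n}n^{\kappa-15/8}\sum_mC^m(\log m)^{-m/1000}=O\big(n!R^{-n}n^{\kappa-15/8}\big).
\]
If $E=0$, then by \eqref{eq:Theta} the coefficient is at most $C^m(Cm)^{n-m+k}\le C^mm^{k-m}\,n!\,(2R)^{-n}$. Lemma~\ref{lem:count} with $\mu^*=\I{\tau=0}$ shows that these diagrams are negligible.

\emph{Principal diagrams.} There are finitely many, and they have $E_1=\kappa$ and $\Delta=0$. So \eqref{eq:master} bounds them by $Cn!R^{-n}n^{\kappa-7/8}$, which completes the proof of the first claim.

For the second, note that $DW/|\Aut|=-1/\kappa$: the bubble has $D=-1$ and two automorphisms, and the tadpole has $W=-1$. There is one series class, so $Z=1$ and $t=\lambda$. Each of the $8\kappa$ explicit letters on the loop has $\mu(\tau_i)=v$. At $\eps=0$ the principal diagrams therefore sum to
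\[
-\frac{\Theta_0(s)}{\kappa s^{\kappa}}\sum_{N\ge0}N!\,s^{N+1}\,[t^N]\big(Y^{\kappa-1}Y'v^{8\kappa}\big),
\]
where $\Theta_0$ is analytic near $0$ and $\Theta_0(0)=1$. Since $Y'=1/(1-v)$,
\[
Y^{\kappa-1}Y'v^{8\kappa}=\kappa^{-1}(Y^\kappa)'-Y^{\kappa-1}(1+v+\dots+v^{8\kappa-1}).
\]
Apply Cauchy's formula on $|t|=(1-1/N)R$ and \eqref{eq:basic}, to the first term and to the derivative of the second. Their $N$th coefficients are $O(R^{-N}\log^2N)$ and $O(R^{-N}N^{-1}\log^2N)$ respectively. The coefficient of $s^n$ is thus
\[
-\kappa^{-2}(n+\kappa)!\,[t^{n+\kappa}]Y^\kappa+O\big(n!R^{-n}n^{\kappa-2}\log^2n\big),
\]
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:a4}]
We compare $K$ on the two graphs to order $\Omega^{-3}$, at fixed $z$. Let $\ell$ be as in the proof of Proposition~\ref{prop:renewal}, and view the segments of $\Gamma$ as paths.

Suppose that $\ell\le4$. All bridges separate the terminals, so every 2-edge-connected component of $\Gamma$ with a cycle meets exactly two bridges. If all the edges of the component leave some vertex with the same letter, then they belong to different vertices of $H$, and both bridges are needed at that vertex. A multiple edge, a chain of two double edges, and a 4-cycle whose image is not a square each have two such vertices. So $\Gamma$ is a square with two pendant edges.

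These are attached at equal, adjacent or opposite corners, and $DW/|\Aut|$ is $-1$, $-1$ or $-\frac12$ respectively. The total value is
\[
-\Omega(\Omega-\omega)\big((\Omega-1)^2+\tfrac32(\Omega-2)^2\big)p^6 .
\]
Its value on $Q_d$ minus its value on $\Z^d$ is $-\frac52z^6\Omega^{-3}+O(\Omega^{-4})$.

Pieces with $\ell\ge5$ have value $O(\Omega^{-3})$. A fitting immersion contributes at that order only if each bridge has a colour of its own and every other colour occurs two or three times. Each coordinate then takes at most two values, because each level cut that is not a bridge has at least two edges. So the image lies in a unit cube, on which reduction modulo $2$ is injective. Such immersions with $k$ colours in $\Z^d$ correspond $2^k$-to-one with those in $Q_d$, and the coefficients of $\Omega^{-3}$ agree.

By \eqref{eq:crit}, the two series $z_c$ therefore first differ at order $\Omega^{-3}$, by $\frac52$.
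\end{proof}

For self-avoiding walk only the first of the three squares occurs, and the difference is $1$. This agrees with the known values $a_4(Q_d)=7$ and $a_4(\Z^d)=6$ \cite{Sl,CLS}.

\appendix
\section{Appendix}

The first lemma uses the method of Motzkin and Straus \cite{MS}.

\begin{lem}\label{lem:packing}
Consider a finite family of sets $B$, each with at least three elements, no two of which have a symmetric difference of size two. If $u_\alpha\ge0$ and $\sum u_\alpha\le U<10$, then
\[
\sum_B\prod_{\alpha\in B}u_\alpha\le\frac{U^3}{27}+\frac{U^4}{195-19.5\,U}.
\]
\end{lem}

\begin{proof}
Let $f_j$ be the part of the sum with $|B|=j$. Maximise it subject to $\sum u_\alpha=1$, and suppose that the maximum is positive and attained with $q\ge j$ positive coordinates. Each of these has $\partial_\alpha f_j=jf_j$. Every $(j-1)$-set lies in at most one $B$ of size $j$. Summing over these $\alpha$ gives $qjf_j\le\binom q{j-1}q^{1-j}$.

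For $j=3$ this gives $f_3\le(q-1)/(6q^2)\le1/27$. For $j\ge4$,
\[
f_j\le\frac{e^{-(j-1)(j-2)/(2q)}}{q\,j!}\le\frac2{e(j-1)(j-2)\,j!}\le\frac{10^{4-j}}{195}.
\]
Multiply by $U^j$ and sum over $j$.
\end{proof}

\begin{lem}\label{lem:R}
For $\A=\Z$ we have $R<5/3$.
\end{lem}

\begin{proof}
We show that $|g|<5/3$ on the path that follows the real axis from $0$ to $\pi$, and then the arc $y=\pi e^{i\theta}$, $0\le\theta\le\pi/2$. At its end $e^{-g(i\pi)}=-J_0(\pi)>0$, so $g(i\pi)$ is real. If $R\ge5/3$, analytic continuation along the path would give $Y(g(i\pi))=i\pi$. This is impossible, as $Y$ is real on the real axis. Since $g$ is increasing on $[0,\pi]$, only the arc needs to be considered.

The connection formula and integral representation for $K_0$ \cite[Sections 10.32 and 10.34]{DLMF} give $I_0(y)=e^y(2\pi y)^{-1/2}\cE$, where
\[
\cE=A(e^{-i\pi}y)+ie^{-2y}A(y),\qquad A(y)=\frac1{\sqrt\pi}\int_0^\infty e^{-r}r^{-1/2}\Big(1+\frac r{2y}\Big)^{-1/2}dr .
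\]
Hence $g=\frac12\log(2\pi^2)+i\theta/2-\log\cE$, and $\frac12\log(2\pi^2)=1.4913\ldots$

On the arc, $|A(y)-1|\le1/(8\pi)$. In $A(e^{-i\pi}y)$, rotate the contour by $-\phi$, where $\phi=\pi/4-\theta/2$. Then $|1-r/(2y)|\ge\cos\phi$, and Taylor's theorem gives
\[
\Big|A(e^{-i\pi}y)-1-\frac1{8y}\Big|\le\frac9{128\pi^2\cos^5\phi}.
\]
With $x=\cos\theta$, $\zeta=e^{-2\pi x}$ and $\psi=2\pi(1-\sin\theta)$, we obtain
\[
\Big|\cE-1-\frac{e^{-i\theta}}{8\pi}-i\zeta e^{i\psi}\Big|\le\frac{0.00713}{\cos^5\phi}+0.04\zeta .
\]

Suppose that $\theta\le\pi/3$. Considering $[0,\pi/4]$ and $[\pi/4,\pi/3]$ separately gives $|\cE-1-e^{-i\theta}/(8\pi)|\le0.056$. So $\Re\cE\ge0.963$ and $|\Im\cE|\le0.091$. Then $0<\Re g<1.53$ and $|\Im g|<0.62$, so $|g|<1.66$.

Suppose instead that $x\le1/2$. Then $0.00713/\cos^5\phi\le0.0085$ and $\psi\le3.368x^2$. Since $x^2\zeta\le(\pi e)^{-2}$, we have $\zeta\sin\psi\le0.0462$. Therefore $\Re\cE$ and $\Im\cE$ are both at most $1.05$, and
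\[
\Re\cE\ge0.9453+0.0397x-0.04\zeta,\qquad \Im\cE\ge\zeta(\cos\psi-0.04)-0.0483 .
\]
Both lower bounds are monotone in $x$. Evaluating at endpoints gives the following.
\[
\begin{array}{c|ccccc}
x&[0,\frac3{20}]&[\frac3{20},\frac14]&[\frac14,\frac13]&[\frac13,\frac25]&[\frac25,\frac12]\\[2pt]\hline
\Re\cE\ge&0.905&0.935&0.945&0.945&0.945\\
\Im\cE\ge&0.324&0.147&0.062&0.018&-0.022\\
\theta/2\le&0.786&0.711&0.660&0.616&0.580
\end{array}
\]
In each column $|\cE|\ge0.945$ and $|\theta/2-\arg\cE|\le0.61$. Hence $0<\Re g<1.548$ and $|\Im g|\le0.61$, so $|g|<1.664$.
\end{proof}

\end{document}
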